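# Constrained Non-Convex Optimization without Constraint Qualifications: Smoothed and Worst-Case Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known polynomial bounds for finding an $\varepsilon$-KKT point under non-convex functional constraints rest on a quantitative constraint qualification, which can rarely be verified. We determine the complexity when only smoothness and a feasible starting point are assumed. In the worst case it is $\exp((1+o(1))\Delta/\varepsilon)$ evaluations, where $\Delta$ is the initial objective gap. With one quadratic constraint, the problem is CLS-hard even for inverse-polynomial $\varepsilon$. The hard cases, however, are rare. If the right-hand side is randomly perturbed on a scale $\sigma$, a penalty method that raises the constraint level gradually succeeds with probability $1-\delta$ within $O(\Delta^2/(\sigma\delta\varepsilon^2))$ evaluations. For fixed $\sigma$ and $\delta$ it takes $\tilde O(\varepsilon^{-5/2})$ proximal gradient steps. The evaluation bound is dimension-free and optimal in $\Delta$, $\sigma$, $\delta$ and $\varepsilon$. It holds even for problems that violate the Mangasarian–Fromovitz condition for every value of the perturbation.

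## 1 Introduction

This paper is about the problem

$$\min_{x\in\mathbb R^d}\ \varphi(x):=f_0(x)+g(x)\qquad\text{s.t.}\qquad \mathbf f(x)\le b. \tag{1}$$

Here $g$ is proper, closed and convex with domain $\mathcal X$. The functions $f_0$ and $\mathbf f=(f_1,\dots,f_m)$ are smooth and possibly non-convex, and $J$ is the Jacobian of $\mathbf f$. We use the approximate Karush–Kuhn–Tucker (KKT) conditions adopted by Lin, Ma and Xu [16].

**Definition 1 ($\varepsilon$-stationary point).** A point $x\in\mathcal X$ is *$\varepsilon$-stationary* for (1) if there is $\lambda\in\mathbb R^m_+$, with $\lambda_i=0$ whenever $f_i(x)<b_i$, such that

$$\operatorname{dist}\big(0,\ \nabla f_0(x)+J(x)^\top\lambda+\partial g(x)\big)\le\varepsilon, \tag{2a}$$

$$\|[\mathbf f(x)-b]_+\|\le\varepsilon, \tag{2b}$$

$$\textstyle\sum_i|\lambda_i(f_i(x)-b_i)|\le\varepsilon. \tag{2c}$$

It is *weakly* $\varepsilon$-stationary if (2c) is omitted.

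An equality constraint can be written as two inequalities. An $\varepsilon$-stationary point of the split problem is then $\varepsilon$-stationary for the original problem in the sense of [16].

Lin, Ma and Xu reach an $\varepsilon$-stationary point in $\tilde O(\varepsilon^{-5/2})$ proximal gradient steps for convex constraints under Slater's condition. For non-convex constraints they need $\tilde O(\varepsilon^{-3})$ steps and a global non-singularity condition. With no constraint qualification (CQ), starting from a feasible point, they need $\tilde O(\varepsilon^{-4})$ steps and obtain only weak stationarity. Later work has improved the rates, but its bounds for Definition 1 still assume a CQ.

Our goal is to find out whether that assumption is needed. We show that it cannot be dropped in the worst case, and that it can be dropped for all but a small set of right-hand sides.

### 1.1 Contributions

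An *evaluation* returns the values and gradients of $f_0,\dots,f_m$ at one point. Our algorithms assume smoothness, a bound $\Delta$ on the initial gap, and a feasible starting point.

- **The unconstrained rate without a CQ.** We propose a level-sweeping penalty method with a parameter $\rho$. It makes $O(\rho\Delta\varepsilon^{-2})$ evaluations and $\tilde O(\rho^{3/2}\varepsilon^{-5/2})$ proximal gradient steps. On every line $\{b+t\mathbf 1\}$ of right-hand sides, it finds an $\varepsilon$-stationary point for all $t$ outside a set of measure $\Delta/\rho$ (Theorem 1). Under a random perturbation of size $\sigma$, it therefore needs $O(\Delta^2/(\sigma\delta\varepsilon^2))$ evaluations to succeed with probability $1-\delta$. No method does better (Theorem 2).

- **The worst case is exponential.** For arbitrary $b$, $O(\varepsilon^{-3}e^{\Delta/\varepsilon})$ evaluations suffice (Theorem 3). Every randomized method needs $\exp(\Delta/\varepsilon-O(\varepsilon^{-1/2}))$ evaluations (Theorem 4 and Corollary 4). Exponential lower bounds for deterministic methods also hold in dimension three and for convex problems. Thus the gap between the two notions in Definition 1 is exponential.

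- **The hardness is not an artifact of the oracle model.** For a linear objective, a box and one quadratic constraint, finding an $\varepsilon$-stationary point is CLS-hard with $1/\varepsilon$ polynomial in the input length (Theorem 5).

### 1.2 Organization of the paper

Section 2 reviews earlier work. Section 3 gives the assumptions and a subroutine, and Section 4 describes the method. Section 5 treats a random right-hand side, Section 6 treats the worst case, and Section 7 concludes.

## 2 Related Works

Most complexity results for (1) control the multipliers by assumption. Examples are the non-singularity conditions of [15, 16], the Mangasarian–Fromovitz condition (MFCQ) used in [5], the Polyak–Łojasiewicz condition of [12], and the local regularity conditions of [23, 24]. The recent method of Zuo, Lin, Liu and Xu [24] uses $O(\varepsilon^{-2})$ evaluations and $\tilde O(\varepsilon^{-5/2})$ inner steps under local non-singularity. We obtain the same exponents with no such condition, for most $b$.

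Without a CQ, polynomial bounds are known for weaker notions. Cartis, Gould and Toint [8] and Hinder and Ye [13] find Fritz John points, whose stationarity residual may grow with the multiplier. Birgin et al. [3] and Lin, Ma and Xu [16] keep (2a) unscaled but do not bound the products in (2c). Andreani, Martínez and Svaiter [1] showed that these products can be driven to zero near any local minimizer. To our knowledge, the cost of doing so has not been determined.

Several qualitative results say that degeneracy is exceptional. Spingarn and Rockafellar [20] derive generic regularity from Sard's theorem, which needs smoothness of an order growing with $d$. Bolte, Hochart and Pauwels [4] prove that, for definable constraints, MFCQ holds for all but finitely many diagonal perturbations. The closest idea to ours is due to Clarke [9]. He used monotonicity of the optimal value to show that inequality-constrained problems are calm for almost every right-hand side. That argument concerns global minimizers and gives no algorithm. We replace the optimal value by a monotone quantity that a local method can compute. The probabilistic viewpoint is the smoothed analysis of Spielman and Teng [19].

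Two ingredients of our method are borrowed. Prox-linear steps on a smoothed exact penalty appear in [10, 24], with the smoothing of [17]. Gradually raised constraint levels are used by Boob, Deng and Lan [5], under MFCQ. Our lower bounds are reductions from known results on unconstrained and box-constrained problems [6, 7, 11, 14, 18].

## 3 Preliminary

### 3.1 Definitions and Assumptions

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\mathbf 1$ for the all-ones vector. The notation $\tilde O$ hides logarithmic factors.

**Assumption 1.**

- A. The proximal mapping of $g$ is available.
- B. On $\mathcal X$, the maps $\nabla f_0$ and $J$ are $L$-Lipschitz, and $\|J\|\le L$.
- C. A point $x^0\in\mathcal X$ is given with $\varphi(x^0)-\inf_{\mathcal X}\varphi\le\Delta$.

Items B and C hold for smooth data on a compact domain. We call $x^0$ *feasible* if $\mathbf f(x^0)\le b$.

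Let $U=\{u\in\mathbb R^m_+:\|u\|_1\le1\}$. For $\tau>0$ define

$$p_\tau(y)=\max_{u\in U}\Big\{\langle u,y\rangle-\frac\tau2\|u\|^2\Big\}.$$

Let $\theta_\tau(y)$ be the least $\theta\ge0$ with $\|[y-\theta\mathbf 1]_+\|_1\le\tau$, and put

$$u_\tau(y)=[y-\theta_\tau(y)\mathbf 1]_+/\tau .$$

**Lemma 1.** *Let $\theta=\theta_\tau(y)$ and $u=u_\tau(y)$.*

1. *The function $p_\tau$ is convex, nonnegative, nondecreasing in each coordinate, and zero on $\{y\le0\}$. Its gradient is $u_\tau$, which takes values in $U$ and is $(1/\tau)$-Lipschitz.*
2. $p_\tau(y-\theta\mathbf 1)=p_\tau(y)-\theta$.
3. *Both $\langle u,y\rangle$ and $\max_iy_i$ are at most $p_\tau(y)+\tau/2$.*

*Proof.* The maximizer in the definition of $p_\tau$ is the projection of $y/\tau$ onto $U$, which equals $u_\tau(y)$. Part 1 follows from this and the definition. For part 2, note that $u_\tau(y-\theta\mathbf 1)=u$, and that $\|u\|_1=1$ if $\theta>0$. For part 3, evaluate the maximand at $u$ and at the coordinate vectors. ∎

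### 3.2 A prox-linear subroutine

Given a level vector $\ell\in\mathbb R^m$ and $\rho\ge1$, consider the penalty function

$$\Phi(x)=\varphi(x)+\rho\,p_\tau(\mathbf f(x)-\ell).$$

With $H=2\rho L$, its model at $x\in\mathcal X$ is

$$M_x(y)=f_0(x)+\langle\nabla f_0(x),y-x\rangle+g(y)+\rho\,p_\tau\big(\mathbf f(x)+J(x)(y-x)-\ell\big)+\frac H2\|y-x\|^2 .$$

The model is $H$-strongly convex and satisfies $M_x(x)=\Phi(x)$. Since $p_\tau$ is 1-Lipschitz, Assumption 1B gives $M_x\ge\Phi$.

> **Algorithm 1:** $\texttt{Descend}(x,\ell,\rho,\tau)$
>
> 1. Set $\zeta=\min\{\varepsilon/(5H),\ \sqrt{2\varepsilon\tau/(HL)}\}$.
> 2. Find $x^+$ with $M_x(x^+)\le M_x(x)$ and $\operatorname{dist}(0,\partial M_x(x^+))\le H\zeta/4$. Make an evaluation at $x^+$.
> 3. If $\|x^+-x\|\le\zeta$, return $x^+$. Otherwise set $x\leftarrow x^+$ and go to step 2.

**Lemma 2.** *Let $\bar x$ be the output of Algorithm 1 started at $x$, and let $D=\Phi(x)-\Phi(\bar x)$. Then $D\ge0$, and (2a) holds at $\bar x$ with $\lambda=\rho\,u_\tau(\mathbf f(\bar x)-\ell)$. The number of evaluations is at most*

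$$1+LD\max\Big\{\frac{200\rho}{\varepsilon^2},\ \frac2{\varepsilon\tau}\Big\}.$$

*If $\Phi(x)\le\varphi(x^0)$, each execution of step 2 takes $\tilde O(\sqrt{1+L/\tau})$ proximal gradient steps.*

*Proof.* Every pass satisfies $\Phi(x^+)\le M_x(x^+)\le\Phi(x)$. If $r=\|x^+-x\|>\zeta$, strong convexity gives

$$\Phi(x)-\Phi(x^+)\ge M_x(x)-M_x(x^+)\ge\frac H2r^2-\frac{H\zeta}4r\ge\frac{H\zeta^2}4=\min\Big\{\frac{\varepsilon^2}{200\rho L},\frac{\varepsilon\tau}{2L}\Big\}.$$

Since $\Phi$ is bounded below, the algorithm stops, and the count follows.

In the last pass, let $\tilde u$ be the value of $u_\tau$ at the linearized residual. There is $v\in\partial g(x^+)$ with

$$\|\nabla f_0(x)+v+\rho J(x)^\top\tilde u+H(x^+-x)\|\le H\zeta/4 .$$

Put $u=u_\tau(\mathbf f(x^+)-\ell)$. Then $\|u-\tilde u\|\le L\zeta^2/(2\tau)$, and so

$$\|\nabla f_0(x^+)+v+\rho J(x^+)^\top u\|\le\frac{H\zeta}4+H\zeta+(1+\rho)L\zeta+\frac{\rho L^2\zeta^2}{2\tau}\le\frac94H\zeta+\frac{HL\zeta^2}{4\tau}\le\varepsilon .$$

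It remains to implement step 2. The function $M_x-g$ is $H$-strongly convex, and its gradient has Lipschitz constant $\bar L=H+\rho L^2/\tau$. Also $M_x(x)-\min M_x\le\Phi(x)-\inf\varphi\le\Delta$. After $k$ steps, the accelerated proximal gradient method has error at most $2\Delta(1-\sqrt{H/\bar L})^k$ [2, Theorem 10.42]. Fix $k=\tilde O(\sqrt{1+L/\tau})$ so that this is at most $(H\zeta)^2/(128\bar L)$.

Let $\tilde x$ be the better of the resulting point and $x$. Let $x^+$ be one proximal gradient step from $\tilde x$ with step size $1/\bar L$. Then

$$M_x(x^+)\le M_x(\tilde x)-\tfrac{\bar L}2\|x^+-\tilde x\|^2,\qquad \operatorname{dist}(0,\partial M_x(x^+))\le2\bar L\|x^+-\tilde x\|\le H\zeta/4 .\qquad∎$$

With this implementation, Algorithm 1 is a deterministic Borel function of its input. Each inner step uses one proximal mapping of $g$, one projection onto $U$, and one product with each of $J(x)$ and $J(x)^\top$.

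## 4 The level-sweeping penalty method

The method first tightens all constraints by the same amount, until one of them is active at $x^0$. It then relaxes them in small increments and calls Algorithm 1 at each level.

Sometimes the penalty is too weak, and the new point lies beyond the current level. The method does not increase the penalty in that case. It moves the level up to the point and skips the levels in between.

> **Algorithm 2:** Level-sweeping penalty method
>
> **Input:** a feasible $x^0$, the right-hand side $b$, $\rho\ge1$ and $\varepsilon>0$.
>
> Set $s=\min_i(b_i-f_i(x^0))$ and $a=b-s\mathbf 1$.
>
> Set $\tau=\varepsilon/(2\rho)$, $\eta=\varepsilon/(2\max\{\rho,\sqrt m\})$, $x_0=x^0$ and $t_0=0$.
>
> For $j=1,2,\dots$:
>
> 1. Set $\ell_j=a+(t_{j-1}+\eta)\mathbf 1$ and $x_j=\texttt{Descend}(x_{j-1},\ell_j,\rho,\tau)$.
> 2. Set $\theta_j=\theta_\tau(\mathbf f(x_j)-\ell_j)$ and $t_j=t_{j-1}+\eta+\theta_j$.
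> 3. If $t_j\ge s$, stop. Return $x_j$ if $t_j\le s+\eta$, and report failure otherwise.

Replacing $b$ by $b+t\mathbf 1$ changes the slack $s$ but leaves $a$ unchanged. Hence *all right-hand sides on one diagonal line generate the same sequence $(x_j,t_j)$*, and differ only in when they stop. A penalty method run directly at level $b$ lacks this property.

## 5 Complexity with a random right-hand side

### 5.1 Technical lemmas

The first lemma shows that every skipped level is paid for by a decrease of the penalty function.

**Lemma 3.** *Run Algorithm 2 without its stopping test. Let $D_j$ be the decrease achieved by the $j$th call of Algorithm 1. Then every call starts with $\Phi\le\varphi(x^0)$, and*

$$\sum_{j\ge1}(D_j+\rho\,\theta_j)\le\Delta .$$

*Proof.* Let $\Phi_t(x)=\varphi(x)+\rho\,p_\tau(\mathbf f(x)-a-t\mathbf 1)$. By Lemma 1, $\Phi_t$ is nonincreasing in $t$ and is at least $\inf\varphi$. Since $\mathbf f(x^0)\le a$, we have $\Phi_{t_0}(x_0)=\varphi(x^0)$. By part 2 of Lemma 1,

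$$\Phi_{t_j}(x_j)=\Phi_{t_{j-1}+\eta}(x_j)-\rho\theta_j=\Phi_{t_{j-1}+\eta}(x_{j-1})-D_j-\rho\theta_j\le\Phi_{t_{j-1}}(x_{j-1})-D_j-\rho\theta_j .$$

Summing over $j$ proves both claims. ∎

**Lemma 4.** *If $j\ge1$ and $s\le t_j\le s+\eta$, then $x_j$ is $\varepsilon$-stationary for (1), with a multiplier satisfying $\|\lambda\|_1\le\rho$.*

*Proof.* Put $e=t_j-s\in[0,\eta]$ and $y=\mathbf f(x_j)-b$. Since $\ell_j+\theta_j\mathbf 1=b+e\mathbf 1$, the multiplier of Lemma 2 is

$$\lambda=\frac\rho\tau[y-e\mathbf 1]_+,\qquad\text{where}\quad\|[y-e\mathbf 1]_+\|_1\le\tau .$$

It satisfies (2a) and $\|\lambda\|_1\le\rho$. If $\lambda_i>0$, then $0<y_i\le\tau+\eta$. Hence $\lambda_i=0$ whenever $y_i<0$, and $\sum_i|\lambda_iy_i|\le\rho(\tau+\eta)\le\varepsilon$. Finally, $\|[y]_+\|\le\tau+\sqrt m\,\eta\le\varepsilon$. ∎

### 5.2 The complexity of the level-sweeping method

**Theorem 1.** *Suppose Assumption 1 holds, and let $\rho\ge1$. For every $b\ge\mathbf f(x^0)$, Algorithm 2 stops after at most*

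$$N=\frac{200\rho L\Delta}{\varepsilon^2}+\frac{2s\max\{\rho,\sqrt m\}}\varepsilon+2 \tag{3}$$

*evaluations and $\tilde O(N\sqrt{1+\rho L/\varepsilon})$ proximal gradient steps. Any point it returns is $\varepsilon$-stationary. Moreover, for every $b'\in\mathbb R^m$, the set*

$$\{t\in\mathbb R:\ b'+t\mathbf 1\ge\mathbf f(x^0)\text{ and Algorithm 2 fails for }b=b'+t\mathbf 1\}$$

*has Lebesgue measure at most $\Delta/\rho$.*

*Proof.* Since $t_j\ge j\eta$, there are at most $s/\eta+1$ calls of Algorithm 1. We have $2/(\varepsilon\tau)=4\rho/\varepsilon^2$. By Lemma 2, the $j$th call therefore makes at most $1+200\rho LD_j/\varepsilon^2$ evaluations. Lemma 3, together with the evaluation at $x^0$, gives (3). Lemma 2 gives the number of proximal gradient steps, and Lemma 4 shows that a returned point is $\varepsilon$-stationary.

Now fix a diagonal line. Its points with $b\ge\mathbf f(x^0)$ are $b=a+s\mathbf 1$ for $s\ge0$, with a common $a$. They all generate the same sequence $(t_j,\theta_j)$. If the run with slack $s$ fails at iteration $j$, then

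$$t_{j-1}\le s<t_j-\eta=t_{j-1}+\theta_j .$$

So the failing values of $s$ lie in $\bigcup_j[t_{j-1},t_{j-1}+\theta_j)$. By Lemma 3, this set has measure at most $\sum_j\theta_j\le\Delta/\rho$. ∎

Call a random vector $b$ *$\sigma$-spread* if $\Pr[b\in S]\le\beta/\sigma$ for every $\beta\ge0$ and every Borel set $S$ with the following property: each section $\{t:b'+t\mathbf 1\in S\}$ has measure at most $\beta$. There are three standard examples.

- If $b=\bar b+t\mathbf 1$ with $t$ uniform on $[0,\sigma]$, then $b$ is $\sigma$-spread.
- If the $b_i-\bar b_i$ are independent and uniform on $[0,\sigma]$, then $b$ is $(\sigma/m)$-spread. Indeed, the cube is covered by the diagonal lines through its $m$ lower faces, so its intersection with $S$ has volume at most $m\sigma^{m-1}\beta$.
- If $b$ is Gaussian with covariance $\sigma^2I$, then $b$ is $(\sigma\sqrt{2\pi/m})$-spread. Indeed, the average of its coordinates has variance $\sigma^2/m$ and is independent of the component orthogonal to $\mathbf 1$.

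**Corollary 1 (complexity result).** *Let $b$ be $\sigma$-spread, and set $\rho=\max\{1,\Delta/(\sigma\delta)\}$. The probability that $x^0$ is feasible and Algorithm 2 fails is at most $\delta$. For $\sigma\delta\le\Delta$, the number of evaluations is at most*

$$\frac{200L\Delta^2}{\sigma\delta\,\varepsilon^2}+O(\varepsilon^{-1}).$$

*With all parameters except $\varepsilon$ fixed, the number of proximal gradient steps is $\tilde O(\varepsilon^{-5/2})$.*

*Proof.* Apply the definition of $\sigma$-spread to the failure set of Theorem 1, with $\beta=\Delta/\rho$. The $O(\varepsilon^{-1})$ term collects the last two terms of (3). ∎

**Corollary 2.** *For almost every $b\ge\mathbf f(x^0)$ and all sufficiently small $\varepsilon$, Algorithm 2 finds an $\varepsilon$-stationary point with $O(\varepsilon^{-2}\log^2(1/\varepsilon))$ evaluations.*

*Proof.* Use accuracy $2^{-k}$ and $\rho=k^2$, where $k=\lceil\log_2(1/\varepsilon)\rceil$. On each diagonal line, the failure sets for $k=1,2,\dots$ have summable measures. The Borel–Cantelli lemma and Fubini's theorem give the claim. ∎

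**Remark 1.** These results do not work by making a CQ hold. Whitney [21] constructed a $C^2$ function on $\mathbb R^3$ that is not constant on an arc of critical points. Take it as $f_1$, on a ball that contains the arc in its interior. Then MFCQ and the non-singularity condition of [16] fail for *every* $b$ in an interval. Theorem 1 still applies.

**Remark 2.** The proof needs only that $x^0$ is the same along each diagonal line. So $x^0$ may come from a feasibility phase that minimizes $\max_i(f_i-b_i)$, provided the phase is unaffected by adding a constant to this function.

### 5.3 A matching lower bound

In all lower bounds, the method knows $g$ and $b$ and need not output a multiplier. We also never use the requirement that $\lambda_i=0$ when $f_i(x)<b_i$.

We use the following result of Carmon, Duchi, Hinder and Sidford [6, Lemmas 3, 5 and 6]. The growth bound holds because their function is $\|x\|^2/10$ plus a function with initial gap at most $12T$.

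**Fact 1.** *There is an absolute constant $\ell_0\ge1$ with the following property. For every integer $T\ge1$ there are a dimension $n$ and a random function $F:\mathbb R^n\to\mathbb R$ with $\ell_0$-Lipschitz gradient such that*

$$F(0)=0,\qquad F(x)\ge\|x\|^2/10-12T .$$

*For any randomized method, with probability at least $1/2$, all of its first $T$ queries satisfy $\|\nabla F\|>1/2$.*

**Theorem 2.** *There is an absolute constant $c>0$ such that the following holds. Let $\delta\le1/4$ and $\varepsilon\le\sigma\delta\le c\min\{1,\Delta\}$, and let $b$ be uniform on $[0,\sigma]$. Consider any randomized method that makes fewer than*

$$\frac{c\,\Delta^2}{\sigma\delta\,\varepsilon^2}$$

*evaluations. There is an instance with $m=1$, $L=2$, compact $\mathcal X$ and $f_1(x^0)=0$ on which it fails to output an $\varepsilon$-stationary point with probability at least $2\delta$.*

*Proof.* Put $w=16\sigma\delta$, $\kappa=w/\Delta$ and $\alpha=4\ell_0\kappa\varepsilon$. Choose $c$ so small that $\kappa\le1$ and $w\le1/(10\ell_0)$. Take $F$ from Fact 1 with

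$$T=\Big\lfloor\frac{\Delta}{768\,\ell_0\kappa\varepsilon^2}\Big\rfloor=\Big\lfloor\frac{\Delta^2}{12288\,\ell_0\,\sigma\delta\varepsilon^2}\Big\rfloor .$$

For small $c$, $T$ exceeds the number of evaluations allowed.

Let $G(x)=\alpha^2F(x/\alpha)/\ell_0$. Then $\nabla G$ is 1-Lipschitz, and

$$G(0)=0,\qquad G(x)\ge\frac{\|x\|^2}{10\ell_0}-\frac w4,\qquad\nabla G(x)=4\kappa\varepsilon\,\nabla F(x/\alpha).$$

Let $g$ be the indicator of $\{\|x\|\le1\}\times[0,\Delta]$, start at the origin, and set

$$f_0(x,z)=-z,\qquad f_1(x,z)=\kappa z+G(x).$$

Since $\|\nabla G(0)\|^2\le2(G(0)-\inf G)\le w/2$, Assumption 1 holds with $L=2$.

Suppose $b\le w/4$, an event of probability $4\delta$, and let $(x,z)$ be $\varepsilon$-stationary. By (2b),

$$\kappa z+G(x)\le w/4+\varepsilon<w/2 .$$

The growth bound on $G$ then gives $z<\Delta$ and $\|x\|<1$. The $z$-component of (2a) gives $\lambda\kappa\ge1-\varepsilon\ge1/2$. The $x$-component gives $\|\nabla G(x)\|\le\varepsilon/\lambda\le2\kappa\varepsilon$. Hence $\|\nabla F(x/\alpha)\|\le1/2$.

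Each evaluation costs one query to $F$, and we count the output as one more query. By Fact 1, the method fails with probability at least $1/2$ for each $b\le w/4$. Averaging over $F$ gives a fixed instance with failure probability at least $2\delta$. ∎

For $\sigma\le1$ and parameters in this range, Corollary 1 and Theorem 2 agree up to an absolute constant.

## 6 Complexity in the worst case

Throughout this section, $L$ and $\Delta$ are fixed and $\varepsilon\le1/4$.

### 6.1 An upper bound for every right-hand side

The usual practice is to increase the penalty parameter. The following method starts with a very large one and decreases it.

> **Algorithm 3:** Decreasing-penalty method
>
> Set $\rho_0=\sqrt m\,\exp\!\big(\Delta/(\varepsilon(1-\varepsilon)^2)\big)$, $\tau=2\varepsilon^2/\rho_0$ and $x_0=x^0$.
>
> For $j=0,1,\dots$:
>
> 1. Set $x_{j+1}=\texttt{Descend}(x_j,b,\rho_j,\tau)$ and $P_j=p_\tau(\mathbf f(x_{j+1})-b)$.
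> 2. If $\rho_jP_j\le\varepsilon(1-\varepsilon)$, return $x_{j+1}$. Otherwise set $\rho_{j+1}=(1-\varepsilon)\rho_j$.

**Theorem 3.** *Suppose Assumption 1 holds and $x^0$ is feasible. Algorithm 3 returns an $\varepsilon$-stationary point after $O(\sqrt m\,\varepsilon^{-3}e^{\Delta/\varepsilon})$ evaluations.*

*Proof.* Let $\Psi_j=\varphi+\rho_jp_\tau(\mathbf f-b)$, so that $\Psi_0(x_0)=\varphi(x^0)$. If round $j$ does not stop, then

$$\Psi_{j+1}(x_{j+1})=\Psi_j(x_{j+1})-\varepsilon\rho_jP_j<\Psi_j(x_j)-\varepsilon^2(1-\varepsilon).$$

Hence round $j$ is reached only if $j\le\Delta/(\varepsilon^2(1-\varepsilon))$. Since $-\ln(1-\varepsilon)\le\varepsilon/(1-\varepsilon)$, every $\rho_j$ that is used satisfies $\rho_j\ge\sqrt m\ge1$. So Lemma 2 applies in every round.

At termination, put $y=\mathbf f(x_{j+1})-b$ and $\lambda=\rho_ju_\tau(y)$. Lemma 2 gives (2a), and $\lambda_i>0$ only if $y_i>0$. By part 3 of Lemma 1, both $\langle\lambda,y\rangle$ and $\rho_j\max_iy_i$ are at most

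$$\rho_j(P_j+\tau/2)\le\varepsilon(1-\varepsilon)+\varepsilon^2=\varepsilon .$$

This gives (2c). It also gives (2b), because $\rho_j\ge\sqrt m$.

The decreases in all calls sum to at most $\Delta$. By Lemma 2, the number of evaluations is $O(\rho_0\varepsilon^{-3})$. Finally, $(1-\varepsilon)^{-2}\le1+4\varepsilon$, so $\rho_0\le\sqrt m\,e^{4\Delta}e^{\Delta/\varepsilon}$. ∎

Combining Algorithms 2 and 3 gives a method that never fails and needs to know neither $\sigma$ nor $\delta$.

**Corollary 3.** *Fix $m$ and a bound on the slack $s$. There is a deterministic method that returns an $\varepsilon$-stationary point whenever $x^0$ is feasible. Suppose $b$ is $\sigma$-spread with $\sigma\le1$, and $x^0$ is almost surely feasible. Then for every $\delta\in(0,1)$ the method makes $O(\varepsilon^{-2}/(\sigma\delta))$ evaluations with probability at least $1-\delta$. Its expected number of evaluations is $O(\varepsilon^{-3}/\sigma)$.*

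*Proof.* Let $N_*$ be the bound of Theorem 3, and let $K=\lceil\log_2N_*\rceil=O(1/\varepsilon)$. Run Algorithm 2 with $\rho=2^k$ for $k=0,\dots,K$ until one run succeeds. If all fail, run Algorithm 3, whose cost is at most $2^K$.

Run $k$ costs $O(2^k\varepsilon^{-2})$ and fails with probability at most $\Delta/(\sigma2^k)$. Summing the geometric series of costs gives the first bound. Each of the $K+2$ stages contributes $O(\varepsilon^{-2}/\sigma)$ to the expectation, which gives the second. ∎

### 6.2 An exponential lower bound

Let $\mathcal F_n$ be the class of functions $F:\mathbb R^n\to\mathbb R$ with 1-Lipschitz gradient, $F(0)=0$ and $F\ge-1$. The next theorem shows that condition (2c) can force an exponentially accurate stationary point of $F$.

**Theorem 4.** *For all sufficiently small $\varepsilon$ there are numbers $\mu>0$ and*

$$\hat\varepsilon=\exp\Big(-\frac{\Delta}{2\varepsilon}+O(\varepsilon^{-1/2})\Big)$$

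*with the following property. Every $F\in\mathcal F_n$ defines an instance of (1) in dimension $n+1$ such that:*

- *$m=1$, $L=2$, the objective is linear with gap $\Delta$, and the starting point is strictly feasible;*
- *$g$ is the indicator of $\{\|x\|\le1\}\times[0,\Delta]$;*
- *each evaluation costs one query to $F$, and $f_1$ is convex if $F$ is convex;*
- *every $\varepsilon$-stationary point $(x,z)$ satisfies $\|\nabla F(x/\sqrt\mu)\|\le\hat\varepsilon$.*

*Proof.* Put $\varepsilon_1=\varepsilon/(1-\varepsilon)^2$ and $z_1=\Delta-2\sqrt\varepsilon$. Define

$$\psi(z)=\begin{cases}\varepsilon_1^2\,e^{(z-z_1)/\varepsilon_1},& z\le z_1,\\[2pt] \varepsilon_1^2+\varepsilon_1(z-z_1)+\tfrac12(z-z_1)^2,& z\ge z_1.\end{cases}$$

This function is $C^2$ and positive, and it sat isfies

$$0<\psi'\le\psi/\varepsilon_1,\qquad 0<\psi''\le1,\qquad\psi(\Delta)\ge2\varepsilon .$$

Let $\mu=\psi(0)=\exp(-\Delta/\varepsilon+O(\varepsilon^{-1/2}))$, and set

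$$G(x)=\mu\big(F(x/\sqrt\mu)+3\|x\|^2-2\big),\qquad f_0=-z,\qquad f_1=\psi(z)+G(x),\qquad b=0 .$$

Start at the origin, where $f_1=-\mu<0$.

The gradient of $f_1$ is $(1+6\mu)$-Lipschitz. Since $\|\nabla F(0)\|\le\sqrt2$, its norm on $\mathcal X$ is at most $1+o(1)$. So Assumption 1 holds with $L=2$. We also have

$$G(x)\ge3\mu(\|x\|^2-1)\ge-3\mu. \tag{4}$$

Let $(x,z)$ be $\varepsilon$-stationary with multiplier $\lambda$. At $z=\Delta$ we would have $f_1\ge2\varepsilon-3\mu>\varepsilon$, so (2b) gives $z<\Delta$. The $z$-component of (2a) then gives $\lambda\psi'(z)\ge1-\varepsilon$. Consequently,

$$\frac\varepsilon\lambda\le\frac{\varepsilon\,\psi(z)}{(1-\varepsilon)\varepsilon_1}=(1-\varepsilon)\psi(z). \tag{5}$$

By (2c) and (5), $\psi(z)+G(x)\le(1-\varepsilon)\psi(z)$. That is,

$$G(x)\le-\varepsilon\psi(z)<0 .$$

Together with (4), this yields $\|x\|<1$ and $\psi(z)\le3\mu/\varepsilon$. The $x$-component of (2a) and (5) now give

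$$\|\nabla G(x)\|\le\varepsilon/\lambda\le3\mu/\varepsilon .$$

Since $\nabla G(x)=\sqrt\mu\,\nabla F(x/\sqrt\mu)+6\mu x$, the claim holds with $\hat\varepsilon=9\sqrt\mu/\varepsilon$. ∎

The following lower bounds are known for the number of value and gradient queries needed to reach $\|\nabla F\|\le\hat\varepsilon$ on $\mathcal F_n$.

- For large $n$, randomized methods with success probability $2/3$ need $\Omega(\hat\varepsilon^{-2})$ queries [6, Theorem 2].
- For $n=6$, randomized methods that always succeed need $\tilde\Omega(\hat\varepsilon^{-2})$ queries in expectation [18].
- For $n=2$, deterministic methods need $\Omega(\hat\varepsilon^{-1})$ queries [14].
- For convex $F$ and large $n$, deterministic methods need $\Omega(\hat\varepsilon^{-1})$ queries [7, Theorem 1].

Substituting them into Theorem 4 gives the next result.

**Corollary 4 (complexity result).** *Consider instances with one constraint, $L=2$, a domain of diameter $O(1)$, and a strictly feasible start.*

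1. *Finding an $\varepsilon$-stationary point with probability $2/3$ requires $\exp(\Delta/\varepsilon-O(\varepsilon^{-1/2}))$ evaluations. In dimension seven, the same bound holds for the expected cost of any method that always succeeds.*
2. *Deterministic methods require $\exp(\Delta/(2\varepsilon)-O(\varepsilon^{-1/2}))$ evaluations in dimension three. In high dimension, they require this many even on convex problems.*

By Theorem 3 and part 1, the worst-case complexity is $\exp((1+o(1))\Delta/\varepsilon)$. Equivalently, the best KKT residual that can be guaranteed after $T$ evaluations is $(1+o(1))\Delta/\ln T$.

### 6.3 Hardness for one quadratic constraint

For quadratic programs over a polytope, approximate KKT points can be found in time polynomial in the input length and $1/\varepsilon$ [22]. We show that one quadratic constraint destroys this.

We use a theorem of Fearnley, Goldberg, Hollender and Savani [11]: given a rational quadratic $q$ and an accuracy $\hat\varepsilon$ written in binary, it is CLS-hard to find $v\in[0,1]^n$ with

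$$\operatorname{dist}\big(0,\nabla q(v)+\mathcal N_{[0,1]^n}(v)\big)\le\hat\varepsilon .$$

Here $\mathcal N$ denotes the normal cone.

**Theorem 5.** *Finding an $\varepsilon$-stationary point of (1) is CLS-hard when $1/\varepsilon$ is written in unary. This holds with a linear objective, one quadratic constraint, $g$ the indicator of a box, $L=\Delta=1$, and a given strictly feasible point.*

*Proof.* After shifting and rescaling $q$, we may assume that $q(0)=0$ and that $|q|$, $\|\nabla q\|$ and $\|\nabla^2q\|$ are at most 1 on the cube. Let $k\ge3$ be the least integer for which $r=2^{-k}$ is at most half the rescaled accuracy. Put $N=2k-2$ and $\varepsilon=1/(10N)$. On $[0,r]^n\times[0,1]^N$, define

$$f_0(x,y)=-\frac1N\sum_{j=1}^Ny_j,\qquad f_1(x,y)=\sum_{j=1}^N2^{-j}y_j+r^2\big(q(x/r)-1\big),\qquad b=0 .$$

This instance has polynomial size and satisfies Assumption 1 with $L=\Delta=1$. The origin is strictly feasible, and the last term of $f_1$ is at least $-2r^2$.

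Let $(x,y)$ be $\varepsilon$-stationary with multiplier $\lambda$, and put $\Lambda=N\lambda$. Multiplying (2a) and (2c) by $N$ turns their tolerance into $1/10$. In particular, the $y_j$-component of (2a) forces $y_j=1$ whenever $\Lambda2^{-j}\le1/2$.

If $\Lambda\le1$, then $y_1=1$. Hence $f_1\ge1/2-2r^2>\varepsilon$, contrary to (2b).

If $1<\Lambda\le2^{N-2}=r^{-2}/16$, choose $j\le N-1$ with $1/4<\Lambda2^{-j}\le1/2$. Then $y_j=1$, and

$$\Lambda f_1>\tfrac14-2r^2\Lambda\ge\tfrac18 ,$$

contrary to (2c).

Therefore $\Lambda>r^{-2}/16$. The $x$-component of (2a) now shows that $v=x/r$ has residual at most $1/(10\Lambda r)<2r$ for $q$, as required. ∎

So no algorithm for this problem runs in time polynomial in the input length and $1/\varepsilon$, unless every problem in CLS can be solved in polynomial time.

## 7 Conclusion

We have determined the evaluation complexity of finding an $\varepsilon$-stationary point from a feasible start with no constraint qualification. It is $\exp((1+o(1))\Delta/\varepsilon)$ in the worst case. With a $\sigma$-spread right-hand side and failure probability $\delta$, it is $\Theta(\Delta^2/(\sigma\delta\varepsilon^2))$ in the parameter range of Theorem 2.

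Three questions are not settled here. Our bounds on the *expected* smoothed complexity leave a gap between $\varepsilon^{-2}$ and $\varepsilon^{-3}$. Our lower bounds count evaluations, so they do not show that $\tilde O(\varepsilon^{-5/2})$ proximal gradient steps are needed. Finally, Theorem 3 covers equality constraints directly, but the smoothed results cover them only after each equality is relaxed to a band of random width.
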